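\documentclass{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mK}{\mathcal K}
\newcommand{\mR}{\mathcal R}
\newcommand{\mS}{\mathcal S}
\newcommand{\mW}{\mathcal W}
\newcommand{\mY}{\mathcal Y}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spr}{spr}

\title{Stability and Instability of Concave Scheduling Policies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a queueing network whose service rates $\sigma_j$ are chosen to maximize $\sum_j Q_j^\alpha g(\sigma_j)$, where $Q_j$ is the size of queue $j$, $\alpha>0$, and $g$ is increasing and concave. This family includes MaxWeight, $\alpha$-fair sharing, and proportional fairness. When jobs are routed among the queues, proportional fairness is known to be maximally stable and MaxWeight is known not to be. Bramson--D'Auria--Walton (2017) raised the question for other objective functions. Here, we answer it for the entire family: proportional fairness is the only maximally stable member, both for switched networks and for bandwidth sharing networks. We also give an explicit network, with link loads close to $1/2$, that is unstable under $\alpha$-fair sharing for any $\alpha\neq1$, including max-min fairness.
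\end{abstract}

\section{Introduction.}

Many scheduling policies for queueing networks are defined by an optimization problem. Let $\mJ$ be the set of queues, let $Q_j$, $j\in\mJ$, be their sizes, and let $\mR$ be the convex set of service rates that the network can provide. The \emph{$(\alpha,g)$ policy} of Walton \cite{Wa15} chooses rates that solve
\begin{equation}\label{opt}
\text{maximize}\quad\sum_{j\in\mJ}Q_j^\alpha\,g(\sigma_j)\quad\text{over}\quad\sigma\in\mR\,.
\end{equation}
Throughout the paper, $\alpha>0$, and $g:(0,\infty)\to\bR$ is concave and continuously differentiable, with $g'>0$. We set $g(0)=g(0+)\ge-\infty$, and we omit empty queues from the sum. Ties may be broken by any rule depending on $Q$.

Taking $g(\sigma)=\sigma$ gives MaxWeight when $\alpha=1$, and its power variants otherwise. Taking $g(\sigma)=\sigma^{1-\alpha}/(1-\alpha)$ gives the $\alpha$-fair allocations of Mo and Walrand \cite{MW00}, which tend to max-min fairness as $\alpha\to\infty$. The case
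\begin{equation}\label{pf}
\alpha=1\qquad\text{and}\qquad g(\sigma)=c\log\sigma+c'\quad\text{for some }c>0,\ c'\in\bR
\end{equation}
is \emph{proportional fairness} \cite{Ke97}, which is called the Proportional Scheduler in the switched setting. None of these policies needs to know arrival rates or routes.

A policy is \emph{maximally stable} if every subcritical network is positive recurrent under it. For single-hop networks, the choice of objective function does not affect this property. It was shown for MaxWeight by Tassiulas and Ephremides \cite{TE92}, for $\alpha$-fair sharing by Bonald and Massouli\'e \cite{BM01}, and for $(\alpha,g)$ policies with strictly concave $g$ in \cite{Wa15}.

For multihop networks, two members of the family are understood. Proportional fairness is maximally stable. This is due to Massouli\'e \cite{Ma07} for bandwidth sharing networks with routing, and to Walton \cite{Wa15} and Bramson, D'Auria and Walton \cite{BDW17} for switched networks. MaxWeight is not maximally stable. Andrews and Zhang \cite{AZ03} showed this for a fluid variant, and Bramson, D'Auria and Walton \cite{BDW21} proved it for the policy itself. The introduction of \cite{BDW17} raises the question of maximal stability when the factors $\sigma_j$ and $\log\sigma_j$ in these two objective functions are replaced by others. We know of no previous answer.

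In this paper, we show that proportional fairness is the only maximally stable $(\alpha,g)$ policy. No departure from (\ref{pf}) is small enough to be harmless. A different uniqueness result, which assumes insensitivity to job size distributions and does not involve routing, is given in \cite{Wa11}.

Our argument is based on an idea of \cite{BDW21}. It is shown there that MaxWeight becomes stable when the weights $Q_j$ are replaced by $Q_j/\rho_j$, where $\rho_j$ is the traffic intensity. The Lyapunov function is the amount by which the best schedule outweighs the vector $\rho$. With these weights, its derivative telescopes along routes into minus a sum of squares. We employ this computation in reverse. If the efficient schedules all lie close to $\rho$, then every $(\alpha,g)$ policy acts like MaxWeight with weights $Q_j^\alpha g'(\rho_j)$. These are a fixed multiple of $Q_j/\rho_j$, for all $Q$ and $\rho$, only under (\ref{pf}). In all other cases the telescoping leaves a remainder, and we build a network where the remainder outweighs the squares. We also borrow from \cite{BDW21} the device of splitting a queue into many parallel queues that the policy keeps level.

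The models are defined in Section \ref{sec:model}. Theorems \ref{thm:sw} and \ref{thm:bw} are proved in Section \ref{sec:main}, and Theorem \ref{thm:ex} is proved in Section \ref{sec:ex}. Section \ref{sec:comp} contains extensions and a comparison with policies outside the family. The rest of the introduction states the results. There, a network is called \emph{unstable} if, when started empty, its total queue size tends to infinity with positive probability. The empty state is then transient.

\subsection*{Only proportional fairness is maximally stable.}

\begin{theorem}\label{thm:sw}
The $(\alpha,g)$ policy is maximally stable for multihop switched networks if and only if (\ref{pf}) holds. When (\ref{pf}) fails, there is a subcritical feedforward switched network, with unit sized jobs and Poisson arrivals, that is unstable however ties are broken.
\end{theorem}

\begin{theorem}\label{thm:bw}
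The $(\alpha,g)$ policy is maximally stable for bandwidth sharing networks with routing if and only if (\ref{pf}) holds. When (\ref{pf}) fails, there is a subcritical feedforward bandwidth sharing network, with all mean job sizes equal to $1$, that is unstable however ties are broken.
\end{theorem}

The sufficiency of (\ref{pf}) is the result of \cite{BDW17} and \cite{Ma07} quoted above. Its necessity is what we prove.

\subsection*{An example showing the instability of $\alpha$-fair sharing.}

The networks in Theorems \ref{thm:sw} and \ref{thm:bw} are large and nearly critical. For $\alpha$-fair sharing, there is a much simpler example. It also covers max-min fairness, which we denote by $\alpha=\infty$ and which is not of the form (\ref{opt}).

The example has two \emph{components}. Each consists of $L$ links of capacity $1$, one \emph{long} class that uses all $L$ links, and $L$ \emph{short} classes that use one link each. Jobs arrive at rate $a$ on each of two routes. A job on route $i$ takes a \emph{fast step} in component $i$, then a \emph{slow step} in the other component, and then leaves. Given $\nu>1$, the steps are as follows.
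\begin{itemize}
\item If $\alpha>1$, the fast step is in a uniformly chosen short class and has mean size $L/\nu$. The slow step is in the long class and has mean size $1$.
\item If $\alpha<1$, the fast step is in the long class and has mean size $1/\nu$. The slow step is in a uniformly chosen short class and has mean size $L$.
\end{itemize}
In both cases, every link has load $a(1+1/\nu)$.

\begin{theorem}\label{thm:ex}
Let $\alpha\in(0,\infty]$ with $\alpha\ne1$, let $1/2<a<1$, and let $\nu\ge3/(1-a)$. For all sufficiently large $L$, the above network is subcritical and is unstable under $\alpha$-fair sharing.
\end{theorem}

By taking $a$ close to $1/2$ and $\nu$ large, one obtains loads arbitrarily close to $1/2$. The network and the proof are modeled on those of Rybko and Stolyar \cite{RS92} and on the counterexample in \cite{BDW21}.

\section{Additional Notation and Model Description.}\label{sec:model}

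\emph{Switched networks.} We employ the model of \cite{BDW17}. Time is discrete. The set of schedules $\mS\subset\mathbb Z_+^{\mJ}$ is finite, contains the unit vectors, and is closed under decreasing coordinates. Unit sized jobs follow finitely many fixed routes. The numbers of arrivals on a route are i.i.d.\ over time with finite mean, and different routes are independent. Queues are FIFO, with simultaneous arrivals placed in random order.

At each time, (\ref{opt}) is solved over the convex hull of $\{\pi\in\mS:\pi\le Q\}$. A schedule is then drawn from this set, with mean equal to the solution $\sigma(Q)$. When all queues are long, the feasible set in (\ref{opt}) is the convex hull $\mR$ of $\mS$. The traffic intensity $\rho_j$ is the total rate of the routes through $j$.

\emph{Bandwidth sharing networks.} Time is continuous. Each class (or queue) $j$ uses a nonempty set of links, and $\mR$ is the set of $\sigma\ge0$ whose total on each link is at most the capacity of that link. Class $j$ has Poisson external arrivals and exponential job sizes with mean $m_j$. It completes jobs at rate $\sigma_j(Q)/m_j$, where $\sigma(Q)$ solves (\ref{opt}) and vanishes on empty classes. A completed job changes class or leaves, according to a substochastic matrix of spectral radius less than $1$. The traffic intensity $\rho_j$ is $m_j$ times the total arrival rate at $j$.

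In either model, the network is \emph{subcritical} if $\rho$ is in the interior of $\mR$. We quote the following result: \emph{under (\ref{pf}), every subcritical switched network is positive recurrent \cite[Theorem 1]{BDW17}, and so is every subcritical bandwidth sharing network \cite{Ma07}.}

\emph{Layered networks.} Let $\mK$ be a finite set of \emph{stages}, partitioned into ordered \emph{lines}. We write $k-1$ for the stage preceding $k$ on its line. Terms indexed by $k-1$ are $0$ when $k$ is first. In a layered network, stage $k$ consists of $N_k$ queues. Each queue $j$ has Poisson external arrivals, at a rate $a_j$ depending only on its stage, and jobs have mean size $1$. After service, a job joins a uniformly chosen queue of the next stage, or leaves if there is none.

A layered network can be regarded as a switched network with fixed routes, by letting each job draw its route on arrival. The routes then have independent Poisson arrivals. Neither the schedule nor the order of service depends on the unused part of a route, so the law of the queue size process, started empty, is unchanged.

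In both models, the queue size process of a layered network is Markov, and the \emph{drift} of $Q_j$, for $j$ in stage $k$, is
\begin{equation}\label{drift}
a_j+\frac1{N_k}\sum_{j'\in k-1}\sigma_{j'}(Q)-\sigma_j(Q)\,.
\end{equation}
For a switched network, this is the expected increment over one step. For a bandwidth sharing network, it is a constant multiple of the expected increment of the uniformized chain. In both cases, the increments have uniformly bounded second moments.

For $u\in\bC^{\mK}$, we set $(\nabla u)_k=u_{k-1}-u_k$. Real and imaginary parts of vectors are taken coordinatewise.

\section{Proof of Theorems \ref{thm:sw} and \ref{thm:bw}.}\label{sec:main}

Throughout this section, we assume that (\ref{pf}) fails.

\subsection{Main Setup.}

The proof employs two elementary lemmas and two propositions. We state them here and deduce the theorems, leaving their proofs to Subsections \ref{sub:one} and \ref{sub:two}. The lemmas hold in discrete and continuous time, for right continuous processes with left limits.

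\begin{lemma}\label{lem:mart}
Let $\xi$ be a martingale with $\xi(0)=0$ and $\mathbb E\,\xi(t)^2\le Ct$. For $\eta,M>0$,
\[
\mathbb P\big(|\xi(t)|\le\eta(M+t)\text{ for all }t\ge0\big)\ge1-\frac{8C}{\eta^2M}\,.
\]
\end{lemma}

\begin{lemma}\label{lem:level}
Let $Z$ be the sum of its accumulated drift and a martingale $\xi$, with $Z(0)=\xi(0)=0$. Suppose that, before time $t$, the drift is always at most $C$ and is nonpositive whenever $Z>0$. Then $Z(t)\le C+2\sup_{s\le t}|\xi(s)|$.
\end{lemma}

We now make the only use of the failure of (\ref{pf}). There are rational numbers $r_\I,r_\II>0$ and numbers $b_\I,b_\II\in\{1,2\}$ such that
\begin{equation}\label{types}
\kappa_i:=r_i^\alpha g'(r_i)\quad\text{and}\quad c_i:=\alpha\kappa_ib_i^{\alpha-1}\qquad\text{satisfy}\qquad c_\I<c_\II\,.
\end{equation}
If $\alpha\ne1$, take $r_\I=r_\II=1/2$ and let $b_\I,b_\II$ be $1$ and $2$ in the appropriate order. If $\alpha=1$, then $\sigma g'(\sigma)$ is continuous and not constant, so one can take $b_\I=b_\II=1$ and two rationals at which its values differ.

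Each stage $k$ will be of type I or II, and $r_k,b_k,\kappa_k,c_k$ will denote the values for its type. The queues of stage $k$ will be served at rates close to $r_k$, and $b_k$ will fix their relative size. Let $B_k$ be the sum of $b_{k'}$ over the stages $k'$ on the line of $k$, up to and including $k$.

The first proposition concerns a weighted MaxWeight problem with one coordinate per stage.

\begin{proposition}\label{prop:rot}
There exist a system of stages with types, a vector $y\in\bC^\mK$, and constants $A,\delta,d>0$ with the following properties.
\begin{enumerate}
\item[(a)] The vectors $b$, $\re\nabla y$ and $\im\nabla y$ are linearly independent. Hence each $x\in\bR^\mK$ can be uniquely written as
\[
x=zb+\re(q\nabla y)+v\,,
\]
with $z\in\bR$, $q\in\bC$, and $v$ orthogonal to these three vectors.
\item[(b)] Let $\mW=\{x:\ z>0,\ Az/2\le|q|\le2Az,\ |v|\le dz\}$, and let $\mY$ be the convex hull of the point $2\delta B$ and the disc $\{\re(\zeta y):\zeta\in\bC,\ |\zeta|\le1\}$. For $x\in\mW$, all coordinates of $x$ are positive, and the problem
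\begin{equation}\label{lin}
\text{maximize}\quad\sum_{k\in\mK}\kappa_kx_k^\alpha u_k\quad\text{over}\quad u\in\mY
\end{equation}
has a unique solution. It has the form $u^*(x)=\re(\zeta(x)y)$.
\item[(c)] For $x\in\mW$,
\[
\frac23\,\delta A\le\frac{\re(\bar q\,\zeta(x))}{|q|}\le\frac32\,\delta A\,.
\]
\end{enumerate}
\end{proposition}

In the coordinates $(z,q,v)$, the equation $x'=\delta b+\nabla u^*(x)$ reads $z'=\delta$, $q'=\zeta(x)$, $v'=0$. By (c), $|q|$ grows in step with $z$, so the solution remains in the cone $\mW$ and diverges. The point $2\delta B$ is what will make the network subcritical, but the policy never selects it. The second proposition produces a network that follows this equation.

\begin{proposition}\label{prop:net}
Let $\theta>0$. In each of the two models, there exist constants $\Lambda,\epsilon,\beta,M_0>0$ and a subcritical layered network on the above stages, with $N_k=\Lambda/r_k$ and all $a_j>0$, for which the following holds. Set $x_k=\Lambda^{-1}\sum_{j\in k}Q_j$, and let $\spr(Q)$ be the largest difference between two queues of the same stage. Whenever
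\begin{equation}\label{good}
x\in\mW\,,\qquad z\ge M_0\,,\qquad\spr(Q)\le\beta z\,,
\end{equation}
\begin{enumerate}
\item[(a)] the drift of $x$ is $\epsilon(\delta b+\nabla u)$ for some $u$ with $|u-u^*(x)|\le\theta$;
\item[(b)] the drift of $Q_j-Q_{j'}$ is nonpositive if $j,j'$ are in the same stage and $Q_j>Q_{j'}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:sw} and \ref{thm:bw}.]
Choose $\theta$ so that, for $|w|\le\theta$, the coordinates $z,q,v$ of $\nabla w$ have norms at most $\delta/20$, $\delta A/40$ and $\delta d/4$, respectively. Take the network of Proposition \ref{prop:net}. In the bandwidth sharing model, pass to the uniformized chain and absorb the resulting constant into $\epsilon$.

Start the chain with $Q_j=\lfloor Mr_k(b_k+A\re(\nabla y)_k)\rfloor$ for $j\in k$, where $M$ is large. Initially, $\spr(Q)=0$, and $(z,q,v)=(M,AM,0)$ up to bounded errors. Let $\tau$ be the first time at which (\ref{good}) fails, and set $m(t)=M+\epsilon\delta t$.

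Before $\tau$, the expected increment of $z$ is within $\epsilon\delta/20$ of $\epsilon\delta$, and that of $v$ has norm at most $\epsilon\delta d/4$. For $|q|$, we apply the inequalities
\[
0\le|q+\Delta|-|q|-\frac{\re(\bar q\Delta)}{|q|}\le\frac{|\Delta|^2}{2|q|}\,.
\]
Together with Propositions \ref{prop:rot}(c) and \ref{prop:net}(a), they show that the expected increment of $|q|$ lies in $[0.64\,\epsilon\delta A,\,1.55\,\epsilon\delta A]$, provided $z\ge M/2$ and $M$ is large.

Apply Lemma \ref{lem:mart} to the martingale parts of $|q|$ and of each $Q_j$, with a small $\eta$ not depending on $M$. For large $M$, all of the resulting bounds hold simultaneously with probability at least $1/2$. On this event, induction on $t$ gives, for all finite $t\le\tau$,
\[
|z(t)-m(t)|\le\frac{m(t)}{10}\,,\qquad0.6\,Am(t)\le|q(t)|\le1.6\,Am(t)\,,\qquad|v(t)|\le\frac{d\,m(t)}2\,.
\]
By Proposition \ref{prop:net}(b) and Lemma \ref{lem:level}, also $\spr(Q(t))\le\beta m(t)/2$. These four bounds imply (\ref{good}) at time $t$. Hence $\tau=\infty$ and $z(t)\to\infty$ on this event.

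Since every queue has Poisson arrivals at a positive rate, the chosen initial state is reached from the empty state with positive probability. The network is therefore unstable.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:mart} and \ref{lem:level} and of Proposition \ref{prop:rot}.}\label{sub:one}

\begin{proof}[Proof of Lemma \ref{lem:mart}.]
If the bound on $\xi$ fails, then $\sup_{t\le2^iM}|\xi(t)|>\eta2^{i-1}M$ for some $i\ge0$. By Doob's inequality, this has probability at most $4C/(\eta^22^iM)$. Now sum over $i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:level}.]
Suppose $Z(t)>0$, and consider the excursion of $Z$ above $0$ that contains $t$. The drift accumulated over this excursion is nonpositive, except for at most $C$ on its first step in discrete time. The martingale contributes at most $2\sup_{s\le t}|\xi(s)|$.
\end{proof}

Before proving Proposition \ref{prop:rot}, we motivate the construction. The value of (\ref{lin}) plays the role of the Lyapunov function of \cite{BDW21}. Near $x=b$, and for small $\delta$, its derivative is approximately $\sum_kc_ku_k(\nabla u)_k$. Along a line where $u$ begins and ends at $0$,
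\begin{equation}\label{tele}
\sum_kc_ku_k(u_{k-1}-u_k)=\frac12\sum_k(c_{k+1}-c_k)u_k^2-\frac12\sum_kc_k(u_{k-1}-u_k)^2\,.
\end{equation}
For constant $c_k$, only the last sum remains, as in \cite{BDW21}. We employ two kinds of lines.
\begin{itemize}
\item On an \emph{engine} line, $y$ moves slowly away from $0$ through stages of type I, and slowly back through stages of type II. The last sum in (\ref{tele}) is then negligible, and the first is positive.
\item On a \emph{flywheel} line, all stages are of type I and $y$ travels slowly around a circle. This contributes almost nothing to (\ref{tele}), but it makes $q$ rotate quickly. Without the rotation, the same schedule would be used until some queue emptied.
\end{itemize}
The resulting spiral resembles the nonconvergent cycles of fictitious play found by Shapley \cite{Sh64}.

\begin{proof}[Proof of Proposition \ref{prop:rot}.]
Let $0<A\le1/(8\pi)$. Each line is a concatenation of \emph{segments}. A segment consists of $n$ stages of one type, and is described by a curve $p:[0,1]\to\bC$. Its $h$th stage has $y_k=n\,p(h/n)$. There are six lines:
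\begin{itemize}
\item two flywheel lines, one for each sign, with segments $\pm s$, $\ \pm e^{2\pi is}$, $\ \pm(1-s)$, all of type I;
\item four engine lines, one for each $\omega\in\{1,i,-1,-i\}$, with a segment $A^2\omega s$ of type I followed by a segment $A^2\omega(1-s)$ of type II.
\end{itemize}
On each line, the curves join continuously, and they begin and end at $0$. So $(\nabla y)_k=-p'(h/n)+O(1/n)$ and $|(\nabla y)_k|\le2\pi$.

The sum of $\nabla y$ over each line is $0$, whereas $b$ is positive. So $zb+\re(q\nabla y)=0$ implies $z=0$. The engine lines with $\omega=1$ and $\omega=i$ then give $q=0$. This proves (a).

Set
\[
\Psi_n(x)=\frac1{n^2}\sum_k\kappa_kx_k^\alpha y_k\,.
\]
When $\Psi_n(x)\neq0$, the maximum over the disc in (\ref{lin}) is $n^2|\Psi_n(x)|$. It is attained only at $\zeta(x)=\overline{\Psi_n(x)}/|\Psi_n(x)|$, and
\begin{equation}\label{cos}
\frac{\re(\bar q\,\zeta(x))}{|q|}=\frac{\re(q\Psi_n(x))}{|q\Psi_n(x)|}\,.
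\end{equation}

We first consider points $x=b+\re(q\nabla y)$ with $A/2\le|q|\le2A$. For these, $1/2\le x_k\le3$. There are $14n$ stages and $B_k\le6n$, so the objective function of (\ref{lin}) at $2\delta B$ is at most
\begin{equation}\label{safe}
C_0\delta n^2\,,\qquad\text{where }C_0=168\cdot3^\alpha\max(\kappa_\I,\kappa_\II)\,.
\end{equation}
Moreover, $\Psi_n(x)$ is a Riemann sum. As $n\to\infty$, it converges uniformly in $q$ to
\[
\Psi(q)=\sum_{p}\int_0^1\kappa_p\big(b_p-\re(q\,p'(s))\big)^\alpha\,p(s)\,ds\,,
\]
where the sum is over the segments, and $\kappa_p,b_p$ are the values for the type of the segment. We evaluate this sum in three parts. The constants in the error terms depend only on $\alpha$ and the quantities in (\ref{types}).

The two straight segments of the flywheel line with sign $\pm$ contribute
\[
\pm\frac{\kappa_\I}2\Big[(b_\I-\re q)^\alpha+(b_\I+\re q)^\alpha\Big]
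\]
to $\Psi(q)$. The two signs cancel exactly.

For the two circles, substitute $\vartheta=\arg(q\,p(s))$. Together they contribute
\[
\frac{|q|}\pi\int_0^{2\pi}\kappa_\I\big(b_\I+2\pi|q|\sin\vartheta\big)^\alpha e^{i\vartheta}\,d\vartheta
\]
to $q\Psi(q)$. The real part is exactly $0$, since it is the integral over a period of $\cos\vartheta$ times a function of $\sin\vartheta$. By Taylor's theorem, the imaginary part is $2\pi c_\I|q|^2(1+O(A))$.

For the engine lines, note that $\sum_\omega\omega=0$ and $\sum_\omega\omega\re(q\omega)=2\bar q$. These lines therefore contribute
\[
\frac{A^2}2\sum_\omega\omega\Big[\kappa_\I\big(b_\I-A^2\re(q\omega)\big)^\alpha+\kappa_\II\big(b_\II+A^2\re(q\omega)\big)^\alpha\Big]=A^4(c_\II-c_\I)\,\bar q+O(A^6|q|^2)
\]
to $\Psi(q)$.

Adding the three parts, we obtain
\[
\re(q\Psi(q))=A^4(c_\II-c_\I)|q|^2(1+O(A))\,,\qquad|q\Psi(q)|=2\pi c_\I|q|^2(1+O(A))\,.
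\]
Set $\delta=A^3(c_\II-c_\I)/(2\pi c_\I)$, which is positive by (\ref{types}). Since $|\Psi(q)|$ is of order $A$ and $\delta$ is of order $A^3$, we can fix $A$ so small that, for all $A/2\le|q|\le2A$,
\begin{equation}\label{strict}
|\Psi(q)|>C_0\delta\qquad\text{and}\qquad\frac23\,\delta A<\frac{\re(q\Psi(q))}{|q\Psi(q)|}<\frac32\,\delta A\,.
\end{equation}
Next, fix $n$ so large that (\ref{strict}) holds with $\Psi_n$ in place of $\Psi$. By (\ref{safe}), the maximum over the disc then strictly exceeds the value at $2\delta B$. Together with (\ref{cos}), this proves (b) and (c), with strict inequalities, when $z=1$ and $v=0$. By continuity and compactness, they remain true for $z=1$ and $|v|\le d$, if $d$ is small. They extend to $\mW$ because the solution of (\ref{lin}) is unchanged when $x$ is multiplied by a positive constant.
\end{proof}

\subsection{Proof of Proposition \ref{prop:net}.}\label{sub:two}

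We employ two lemmas. The first shows that (\ref{opt}) reduces to (\ref{lin}) when $\mY$ is shrunk around the rates $r_k$. The second shows that the shrunken set can be realized in each of the two models, by splitting stages into parallel queues. Note that $u^*$ is continuous on $\mW$, since (\ref{lin}) has a unique solution.

For small rational $\epsilon>0$, let $\mY_\epsilon$ be a polytope with rational vertices, within Hausdorff distance $\epsilon$ of $\mY$. Set
\[
K_\epsilon=\big\{s\in\bR_+^\mK:\ \text{for some }u\in\mY_\epsilon,\ s_k\le r_k(1+\epsilon u_k)\text{ for all }k\big\}\,.
\]
We take $\epsilon<\delta$, and small enough that $1+\epsilon u_k>0$ on $\mY_\epsilon$.

\begin{lemma}\label{lem:lin}
For sufficiently small $\epsilon$ and all $x\in\mW$, every solution of
\begin{equation}\label{red}
\text{maximize}\quad\sum_kr_k^{\alpha-1}x_k^\alpha\,g(s_k)\quad\text{over}\quad s\in K_\epsilon
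\end{equation}
has the form $s_k=r_k(1+\epsilon u_k)$, with $|u-u^*(x)|\le\theta/2$.
\end{lemma}

\begin{proof}
By homogeneity, we may restrict $x$ to the compact set $\mW\cap\{z=1\}$. Since $g$ is strictly increasing, a solution has the stated form for some $u\in\mY_\epsilon$. In terms of $u$, the objective function is
\[
\sum_kr_k^{\alpha-1}x_k^\alpha g(r_k)+\epsilon\sum_k\kappa_kx_k^\alpha u_k+o(\epsilon)\,,
\]
uniformly in $x$ and $u$. So, along any sequence with $\epsilon\to0$ on which $x$ and the maximizer $u$ converge, the limit of $u$ solves (\ref{lin}) at the limit of $x$. The lemma follows from the uniqueness and continuity of $u^*$.
\end{proof}

Fix such an $\epsilon$. For $\sigma\in\bR^\mJ$, let $\bar\sigma\in\bR^\mK$ be the vector of its averages over the stages.

\begin{lemma}\label{lem:real}
There exists $\Lambda$ such that each $N_k=\Lambda/r_k$ is an integer, and such that each of the two models has a set $\mR$ that is invariant under permutations within stages and satisfies $\{\bar\sigma:\sigma\in\mR\}=K_\epsilon$.
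\end{lemma}

\begin{proof}
Let $s^1,\dots,s^m$ be the images of the vertices of $\mY_\epsilon$ under $u\mapsto(r_k(1+\epsilon u_k))_k$. They are positive and rational. The set $K_\epsilon$ is a rational polytope that has nonempty interior and is closed under decreasing coordinates. It is therefore defined by $s\ge0$ and finitely many inequalities $\sum_kH_{lk}s_k\le C_l$, with $H_{lk}\in\mathbb Z_+$ and $C_l>0$. Choose $\Lambda$ so that all $N_k$ and $N_ks^h_k$ are integers and $N_k\ge\max_lH_{lk}$.

For the switched model, let $R=\lceil\max_{h,k}s^h_k\rceil$. Let $\mS$ consist of those $\pi\in\{0,\dots,R\}^\mJ$ with $\bar\pi\le s^h$ for some $h$. The averages $\bar\pi$ lie in the convex set $K_\epsilon$ and include each $s^h$. The convex hull $\mR$ of $\mS$ is closed under decreasing coordinates, so its averages form exactly $K_\epsilon$.

For the bandwidth sharing model, introduce one link for each $l$ and each way of selecting $H_{lk}$ queues from every stage $k$. This link has capacity $C_l$ and is used by the selected queues. Averaging the constraints of these links over the selections gives $\sum_kH_{lk}\bar\sigma_k\le C_l$. Conversely, if $\sigma$ is constant on stages and $\bar\sigma\in K_\epsilon$, then $\sigma$ satisfies all link constraints.
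\end{proof}

Since $\mR$ is convex and invariant, replacing each coordinate of $\sigma\in\mR$ by its stage average gives another point of $\mR$.

\begin{proof}[Proof of Proposition \ref{prop:net}.]
Take $\mR$ from Lemma \ref{lem:real}. For $j\in k$, set $a_j=r_k(1+\epsilon\delta b_k)$ if $k$ is first on its line, and $a_j=r_k\epsilon\delta b_k$ otherwise. The total arrival rate at stage $k$ is then $\Lambda(1+\epsilon\delta B_k)$, so $\rho_j=r_k(1+\epsilon\delta B_k)$. The polytope $\mY_\epsilon$ contains a point within $\epsilon<\delta$ of $2\delta B$, and $B_k\ge1$. Hence $\mR$ contains a vector that strictly exceeds $\rho$ in each coordinate, and the network is subcritical.

On $\mW$, each $x_k$ is at least a constant multiple of $z$. So, for small $\beta$ and large $M_0$, (\ref{good}) implies that all queues are long enough for the feasible set in (\ref{opt}) to be $\mR$. The optimal value is finite, since $\mR$ contains a positive vector.

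To show (b), let $j,j'$ be in the same stage, with $Q_j>Q_{j'}$. If $\sigma_j<\sigma_{j'}$, then exchanging these two rates would increase the objective function by $(Q_j^\alpha-Q_{j'}^\alpha)(g(\sigma_{j'})-g(\sigma_j))>0$. So $\sigma_j\ge\sigma_{j'}$, and (b) follows from (\ref{drift}).

To show (a), define $u$ by $\bar\sigma_k(Q)=r_k(1+\epsilon u_k)$. Summing (\ref{drift}) over each stage shows that the drift of $x$ is $\epsilon(\delta b+\nabla u)$. Suppose that no choice of $\beta$ and $M_0$ gives $|u-u^*(x)|\le\theta$. Then there is a sequence of states with $x\in\mW$, $z\to\infty$ and $\spr(Q)/z\to0$, and corresponding solutions $\sigma$ of (\ref{opt}), for which $|u-u^*(x)|>\theta$.

Along a subsequence, $x/z\to x^\circ\in\mW$ and $\sigma\to\sigma^\circ$, and $Q_j/z\to r_kx_k^\circ$ for $j\in k$. The objective function in (\ref{opt}) is homogeneous in $Q$ and, for positive $Q$, is jointly continuous with values in $[-\infty,\infty)$. So $\sigma^\circ$ solves (\ref{opt}) for the limiting queue sizes. These are constant on stages, so, by the concavity of $g$, replacing $\sigma^\circ$ by its stage averages gives another solution. On vectors that are constant on stages, the objective function is $\Lambda$ times that of (\ref{red}). Hence $\bar\sigma^\circ$ solves (\ref{red}) at $x^\circ$. Lemma \ref{lem:lin} and the continuity of $u^*$ now give a contradiction.
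\end{proof}

\section{Proof of Theorem \ref{thm:ex}.}\label{sec:ex}

The network is subcritical because $a(1+1/\nu)\le a(1+(1-a)/3)<1$.

Suppose that a nonempty component has $n_0$ jobs in its long class and $n_1,\dots,n_L$ jobs in its short classes. Each nonempty short class receives the capacity left over by the long class. Optimizing over the remaining variable shows, as in \cite{BM01}, that the long class has rate
\begin{equation}\label{phi}
\phi=\frac{n_0}{n_0+\|n\|}\,,\qquad\text{where }\|n\|=\Big(\sum_{l=1}^Ln_l^\alpha\Big)^{1/\alpha},
\end{equation}
and that each nonempty short class has rate $1-\phi$. For $\alpha=\infty$, the same holds with $\|n\|=\max_{l\ge1}n_l$. When the short classes are level, $\|n\|$ is $L^{1/\alpha-1}$ times their total size. For $\alpha\ne1$ and large $L$, this gives the slow step priority over the fast step.

Let $X_i$ and $Y_i$ be the numbers of route $i$ jobs in their fast and slow steps, and set $T_i=X_i+Y_i$. Let $F_i$ and $G_i$ be the total completion rates of these steps. The drifts of $X_i$, $Y_i$ and $T_i$ are $a-F_i$, $F_i-G_i$ and $a-G_i$, respectively. Writing $\bar\imath=3-i$, the jobs counted by $X_i$ share a component with those counted by $Y_{\bar\imath}$.

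Fix $\gamma\in(1,a/(1-a))$. Choose $\eta>0$, and then $\epsilon\in(0,1/4)$, so that
\begin{equation}\label{consts}
\frac{2\eta}{1-a}+\eta<\frac12\,,\qquad\frac{4\epsilon}{1-a}\le\frac\eta{20}\,,\qquad\frac{(a-\epsilon)(1-3\eta)}{1-a}>\gamma\,.
\end{equation}
For a given size $M$, set $\ell=\eta M/2$, $s=2\eta M/(1-a)$ and $H=2M/(1-a)$. We say that a \emph{cycle of size $M$} begins when, for one of the two labelings of the routes,
\begin{equation}\label{start}
T_1=M\,,\qquad T_2\le\eta M\,,\qquad\min(Y_1,Y_2)\le\ell/10\,.
\end{equation}
We will show that a cycle of size at least $\gamma M$ then begins within time $H$.

Start the network with $Y_1=M_0$, all other classes empty, and the short classes level. This state is accessible from the empty state when $L$ divides $M_0$. We restrict attention to the event where the martingale parts of all class sizes satisfy the bound in Lemma \ref{lem:mart}, with $M_0$ in place of $M$ and a tolerance $\eta_0$ in place of $\eta$. This event has positive probability for large $M_0$.

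The sizes of successive cycles grow geometrically. So, by induction, $M_0+t\le CM$ until time $H$ after the beginning of a cycle of size $M$, where $C$ depends only on $a$ and $\gamma$. Over this period, the martingale terms are $O(\eta_0M)$. By Lemma \ref{lem:level}, so are the differences between the short classes of a component. We write $o(M)$ for quantities that are $O(\eta_0M+1)$. They can be made an arbitrarily small fraction of $M$, since $\eta_0$ and $M_0$ are chosen after $L$.

From now on, time is measured from the beginning of a cycle. On $[0,H]$, the network contains at most $KM$ jobs, where $K=2+4/(1-a)$.

\begin{lemma}\label{lem:rates}
For sufficiently large $L$, the following hold on $[0,H]$.
\begin{enumerate}
\item[(a)] $G_i\le1$.
\item[(b)] If $Y_i\ge\ell/10$, then $G_i\ge1-\epsilon$ and $F_{\bar\imath}\le\epsilon$.
\item[(c)] If $X_i\ge\ell$, then $F_i\ge\nu(1-G_{\bar\imath})-\epsilon$.
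\end{enumerate}
\end{lemma}

\begin{proof}
Consider one component. Let $F$ and $G$ be the completion rates of its fast and slow steps, and let $f$ be the fraction of its short classes that are nonempty.

For $\alpha>1$, one has $G=\phi$ and $F=\nu f(1-\phi)$, so (a) holds. Each short class has at most $2KM/L$ jobs. If $n_0\ge\ell/10$, then (\ref{phi}) gives $1-\phi\le40KL^{1/\alpha-1}/\eta$. This is at most $\epsilon/\nu$ for large $L$, which implies (b). If the short classes contain at least $\ell$ jobs in total, then $f=1$, which implies (c).

For $\alpha<1$, one has $F=\nu\phi$ and $G=f(1-\phi)$, so (a) holds. If the short classes contain at least $\ell/10$ jobs in total, then each contains at least $\ell/(20L)$. So $f=1$ and $\phi\le40KL^{1-1/\alpha}/\eta$, which implies (b) for large $L$. For (c), suppose $n_0\ge\ell$. If $f=1$, then $F=\nu(1-G)$. If $f<1$, then $\|n\|=o(M)$, and so $F\ge\nu-\epsilon$.
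\end{proof}

Let $t_1$ be the first time at which $Y_1\ge\ell$. Let $t_2$ be the minimum of $H$ and the first time at which $T_1\le2\ell$. Since $T_1(t)\ge M-t-o(M)$, (\ref{consts}) implies $t_2>s$.

\begin{lemma}\label{lem:cycle}
(a) $\min(Y_1,Y_2)\le\ell/10+o(M)$ on $[0,H]$. \ (b) $t_1\le s$. \ (c) $Y_1\ge\ell/2$ on $[t_1,t_2]$.
\end{lemma}

\begin{proof}
When $Y_1$ and $Y_2$ both exceed $\ell/10$, each has drift at most $2\epsilon-1<0$, by Lemma \ref{lem:rates}(b). At the beginning of any such period, one of them is at most $\ell/10+1$, by (\ref{start}). This implies (a).

For (b), suppose that $Y_1<\ell$ on $[0,s]$. Then $X_1\ge M-s-\ell-o(M)\ge\ell$ there. Since $T_2(s)\ge0$,
\[
\int_0^s(1-G_2)\,dt\ge(1-a)s-\eta M-o(M)=\eta M-o(M)\,.
\]
By Lemma \ref{lem:rates}(a) and (c), $Y_1(s)\ge\nu\eta M-(1+\epsilon)s-o(M)$. Since $\nu\ge3/(1-a)$ and $\epsilon<1/4$, this exceeds $\ell$, which is a contradiction.

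For (c), suppose that $Y_1$ first falls below $\ell/2$ at a time $t\in(t_1,t_2]$. Let $t'<t$ be the last time at which it fell below $\ell$. On $[t',t)$, one has $X_1=T_1-Y_1>\ell$. By Lemma \ref{lem:rates}(a) and (c), the drift of $Y_1$ there is at least
\[
\nu(1-G_2)-\epsilon-1\ge-G_2-\epsilon\,.
\]
Also, $F_2\le\epsilon$ on $[t',t)$, by Lemma \ref{lem:rates}(b), and $Y_2(t')\le\ell/10+o(M)$, by part (a). Hence $\int_{t'}^tG_2\le\ell/10+\epsilon H+o(M)$. Since $2\epsilon H\le\ell/10$ by (\ref{consts}), it follows that $Y_1(t)\ge4\ell/5-o(M)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}.]
By Lemmas \ref{lem:rates}(b) and \ref{lem:cycle}, $G_1\ge1-\epsilon$ and $F_2\le\epsilon$ on $[s,t_2]$. Consequently,
\[
0\le T_1(t_2)\le M+at_2-(1-\epsilon)(t_2-s)+o(M)\,.
\]
By (\ref{consts}), the right-hand side is negative if $t_2=H$. So $t_2<H$ and $T_1(t_2)\le2\ell=\eta M$. Since $G_1\le1$, this requires $t_2\ge(1-\eta)M/(1-a)-o(M)$. Hence, again by (\ref{consts}),
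\[
M':=T_2(t_2)\ge X_2(t_2)\ge(a-\epsilon)(t_2-s)-o(M)\ge\gamma M\,.
\]
At time $t_2$, one therefore has $T_1\le\eta M'$ and, by Lemma \ref{lem:cycle}(a), $\min(Y_1,Y_2)\le\eta M'/20$. So a cycle of size $M'$ begins, with the routes interchanged. The network contains at least $\eta M$ jobs throughout a cycle of size $M$, and so the total queue size tends to infinity.
\end{proof}

\section{Extensions and Comparison with Other Policies.}\label{sec:comp}

The proof in Section \ref{sec:main} uses little about the objective function beyond (\ref{types}). We note three consequences.

\emph{Weighted proportional fairness.} Fix any $w>1$. Give the queues of type I the term $Q_j\log\sigma_j$, and give those of type II the term $wQ_j\log\sigma_j$. Then (\ref{types}) holds with $c_\I=1$ and $c_\II=w$. Queues are exchanged and averaged only within stages, so the proof is unchanged. Two distinct weights, however close, therefore suffice to destroy maximal stability.

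\emph{More general weights.} One may replace $Q_j^\alpha$ by $f(Q_j)$, where $f$ is positive and strictly increasing on $(0,\infty)$, and $f(zx)/f(z)\to x^\alpha$ as $z\to\infty$. Monotonicity is all that the exchange argument for Proposition \ref{prop:net}(b) requires. The convergence is locally uniform, which is all that the limit argument for Proposition \ref{prop:net}(a) requires. Such a policy is therefore not maximally stable unless $\alpha$ and $g$ satisfy (\ref{pf}).

\emph{Zero-one schedules.} If $\alpha\ne1$, or if $\sigma g'(\sigma)$ is not constant on $(0,1)$, then $r_\I$ and $r_\II$ can be chosen less than $1$. For small $\epsilon$, one then has $R=1$ in Lemma \ref{lem:real}. So the instability in Theorem \ref{thm:sw} occurs even when each queue serves at most one job at a time.

There are maximally stable policies outside the family (\ref{opt}). BackPressure \cite{TE92} employs the routing, and the weighted MaxWeight policy of \cite{BDW21} employs $\rho$. The queue-proportional allocation of Li and Srikant \cite{LS16} employs only queue sizes, but it imposes a single ratio of service rate to queue size on the whole network. In contrast, (\ref{opt}) splits into separate problems whenever $\mR$ is a product. Theorems \ref{thm:sw} and \ref{thm:bw} do not assert uniqueness among all policies based on queue sizes.

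We have not determined how low the load of an unstable network can be for a given $(\alpha,g)$. Theorem \ref{thm:ex} gives loads close to $1/2$ for $\alpha$-fair sharing. We do not know whether every policy other than proportional fairness can be unstable at arbitrarily small loads.

\end{document}
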